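\documentclass[12pt, a4paper, leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\title[A short proof of fractional Poincar\'e inequalities]{A short proof of fractional Poincar\'e inequalities in John domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{fractional Sobolev--Poincar\'e inequality, John domain, $s$-John domain}
\subjclass[2020]{46E35 (26D10)}

\begin{document}

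\begin{abstract}
We give a short proof of the fractional Sobolev--Poincar\'e inequality of Hurri-Syrj\"anen and V\"ah\"akangas in John domains, for all $p\ge 1$ at once. It uses no covering lemma, maximal function, Riesz potential or truncation. The method also gives their $(1,p)$-inequality in $s$-John domains, and the Sobolev--Poincar\'e inequality in these domains at the critical exponent.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a bounded domain in $\Rn$, $n\ge 2$, let $1\le p,q<\infty$, and let $\delta,\tau\in(0,1)$. The domain $G$ supports the fractional $(q,p)$-Poincar\'e inequality if
\begin{equation}\label{qp}
\int_G |u(x)-u_G|^q\,dx
\le C\biggl(\int_G\int_{B^n(y,\tau\dist(y,\partial G))}
\frac{|u(y)-u(z)|^p}{|y-z|^{n+\delta p}}\,dz\,dy\biggr)^{q/p}
\end{equation}
for all $u\in L^1(G)$, with $C$ independent of $u$. Ritva Hurri-Syrj\"anen and Antti V. V\"ah\"akangas proved that John domains support \eqref{qp} when $p<n/\delta$ and $1<p\le q\le np/(n-\delta p)$, \cite[Theorem 4.10]{HV}. They bound $|u-u_{B_0}|$ by a Riesz potential, using a chain of balls with bounded overlap, and then apply the Hardy--Littlewood--Sobolev theorem. A separate argument, based on Whitney cubes and porosity, gives the case $q=p\in[1,\infty)$, \cite[Theorem 4.3]{HV}.

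Bart{\l}omiej Dyda, Lizaveta Ihnatsyeva, and V\"ah\"akangas reached the critical exponent for $p=1$ by adding a truncation argument, \cite{DIV}. The weighted versions in \cite{DD} and \cite{CDM} also pass through potential estimates. Another route is to prove the inequality in cubes and then apply a local-to-global theorem; see Emiel Lorist and Carel Wagenaar, \cite{LW}, who treat cubes by sparse domination. For $p=1$, Manzi Huang, Panu Lahti, Jiang Li, and Zhuang Wang deduce \eqref{qp} from a boxing inequality, \cite{HLLW}. The last two papers also obtain the sharp behaviour of the constant as $\delta\to1$, which we do not consider.

We prove all these cases of \eqref{qp} in John domains by one elementary argument, Theorem \ref{main}. Suppose that the double integral in \eqref{qp} is at most one. We show that $|u(x)-u_{B_0}|^q\le Ch(x)$ almost everywhere, where $B_0$ is a fixed ball and
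\[
h(x)=\int_G\int_{B^n(y,\tau\dist(y,\partial G))}
\frac{|u(y)-u(z)|^p}{(|x-y|+|y-z|)^{2n+\delta p}}\,dz\,dy\,.
\]
The function $h$ takes the place of a maximal function, but it is integrable by Fubini's theorem alone. Moreover, each step of a chain of balls is estimated by $h(x)$ separately. Hence the balls need not have bounded overlap, consecutive balls need not meet, and the chain can be written down explicitly.

Several ideas in the proof are old. Telescoping along a John curve is taken from \cite{HK} and \cite{HV}, and estimating each step of a chain by a double integral goes back to \cite{GRR}. Splitting a sum at a radius that depends on the point is due to Lars Inge Hedberg, \cite{He}. In $\Rn$, Ha\"im Brezis used such a choice of radius to prove the fractional Sobolev inequality without a maximal function; see \cite[Chapter 15]{P}. His argument averages over arbitrarily large balls centered at $x$, which \eqref{qp} does not allow. Our contribution is the use of $h$, which controls the balls along the whole John curve.

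In Section \ref{sec_s} we apply the method to $s$-John domains with $s>1$, Theorem \ref{main_s}. We recover the $(1,p)$-inequality \cite[Theorem 5.1]{HV}, Corollary \ref{cor_1p}, and extend it to all $q<p$. We also obtain the critical exponent conjectured by Chang-Yu Guo, \cite{G}. The abstract chain criterion \cite[Theorem 3.1]{HV} is not needed, and the counterexamples of \cite{HV} and \cite{G} are only quoted, in Section \ref{sec_sharp}.

\section{Notation and auxiliary results}

We write $d(x)=\dist(x,\partial G)$. The ball $B^n(x,r)$ is open, $|A|$ is the Lebesgue measure of $A$, and $u_A$ is the mean of $u$ over $A$. The notation $a\lesssim b$ means that $a\le Cb$, where $C$ may depend on $G$ and on the fixed parameters, but not on $u$, on points, or on summation indices.

\begin{definition}\label{john}
Let $s\ge1$. A bounded domain $G$ is an \emph{$s$-John domain} if there are $x_0\in G$ and $c\ge1$ with the following property. For each $x\in G$ there is a curve $\gamma:[0,l]\to G$ from $x$ to $x_0$, parametrized by arc length, such that $l\le c$ and $d(\gamma(t))\ge t^s/c$ for $0\le t\le l$. A John domain is a $1$-John domain.
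\end{definition}

Let $\Delta=\{(y,z): y\in G,\ |y-z|<\tau d(y)\}$. By homogeneity, and since $\|u-u_G\|_{L^q(G)}\le2\|u-a\|_{L^q(G)}$ for every constant $a$, inequality \eqref{qp} follows once we show that
\begin{equation}\label{normal}
\iint_\Delta\frac{|u(y)-u(z)|^p}{|y-z|^{n+\delta p}}\,dz\,dy\le1
\end{equation}
implies $\|u-u_{B_0}\|_{L^q(G)}\lesssim1$ for some ball $B_0\subset G$. From now on $u\in L^1(G)$ satisfies \eqref{normal}. For balls $B,B'\subset G$, Jensen's inequality gives
\begin{equation}\label{jensen}
|u_B-u_{B'}|^p\le\frac1{|B|\,|B'|}\iint_{B\times B'}|u(y)-u(z)|^p\,dz\,dy\,.
\end{equation}
The first lemma estimates such integrals over subsets of
\[
\Delta_s(x,t)=\{(y,z)\in\Delta: |x-y|\le2t,\ |y-z|\le t^s\}\,.
\]
For John domains only the case $s=1$ is used.

\begin{lemma}\label{majorant}
Let $s\ge1$ and $\alpha=s(n+\delta p)$. There is a function $h_s\ge0$ with $\int_{\Rn}h_s\,dx\lesssim1$ such that, for all $x\in G$ and $t>0$,
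\[
\iint_{\Delta_s(x,t)}|u(y)-u(z)|^p\,dz\,dy\lesssim t^{\alpha}\min\{t^nh_s(x),1\}\,.
\]
\end{lemma}

\begin{proof}
Set
\[
h_s(x)=\iint_\Delta\frac{|u(y)-u(z)|^p}{(|x-y|+|y-z|^{1/s})^{n+\alpha}}\,dz\,dy\,.
\]
By scaling, $\int_{\Rn}(|x-y|+r)^{-n-\alpha}\,dx=C_{n,\alpha}r^{-\alpha}$ for $r>0$. With $r=|y-z|^{1/s}$, Fubini's theorem and \eqref{normal} give $\int_{\Rn}h_s\,dx\le C_{n,\alpha}$.

On $\Delta_s(x,t)$ we have $|x-y|+|y-z|^{1/s}\le3t$, so the integral in the statement is at most $(3t)^{n+\alpha}h_s(x)$. We also have $|y-z|^{n+\delta p}\le t^\alpha$ there, so by \eqref{normal} it is at most $t^\alpha$.
\end{proof}

The second lemma is Hedberg's splitting, \cite{He}.

\begin{lemma}\label{series}
Let $p<q<\infty$, $0<\theta<1$, $L>0$, and $t_i=\theta^iL$. If $0\le H<\infty$, then
\[
\sum_{i=0}^\infty t_i^{-n/q}\min\{t_i^nH,1\}^{1/p}\le C_{n,p,q,\theta}\,H^{1/q}\,.
\]
\end{lemma}

\begin{proof}
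We may assume that $H>0$. The terms with $t_i\le H^{-1/n}$ equal $H^{1/p}t_i^{n/p-n/q}$, and the others equal $t_i^{-n/q}$. Both groups form geometric series, and every term is at most $H^{1/q}$.
\end{proof}

\section{The inequality in $1$-John domains}

The following theorem contains Theorems 4.3 and 4.10 of \cite{HV}, and the case $p=1$ from \cite{DIV}.

\begin{theorem}\label{main}
Let $G$ be a $1$-John domain in $\Rn$, let $\delta,\tau\in(0,1)$, and let $1\le p,q<\infty$ satisfy
\[
\frac1p-\frac1q\le\frac\delta n\,.
\]
Then $G$ supports the fractional $(q,p)$-Poincar\'e inequality \eqref{qp}.
\end{theorem}

\begin{proof}
By H\"older's inequality we may increase $q$, so we assume that $q>p$. Let $x_0$ and $c$ be as in Definition \ref{john}, and set
\[
L=c\,d(x_0)\,,\qquad \varepsilon=\frac\tau{4c}\,,\qquad t_i=(1-\varepsilon)^iL\,.
\]
Let $x\in G$ be a Lebesgue point of $u$ with $h_1(x)<\infty$, and let $\gamma:[0,l]\to G$ be its John curve. Then $l\le L$. We put $\gamma(t)=x_0$ for $l<t\le L$, so that $\gamma$ is $1$-Lipschitz and $d(\gamma(t))\ge t/c$ on $[0,L]$. Consider the balls
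\[
B_i=B^n(\gamma(t_i),\varepsilon t_i)\subset G\,,\qquad i=0,1,\ldots\,.
\]
The ball $B_0=B^n(x_0,\varepsilon L)$ does not depend on $x$. Since $B_i\subset B^n(x,2t_i)$ and these two balls have comparable measures, $u_{B_i}\to u(x)$.

If $y\in B_i$ and $z\in B_{i+1}$, then
\[
|y-z|<3\varepsilon t_i<\tau\Bigl(\frac1c-\varepsilon\Bigr)t_i\le\tau d(y)\,.
\]
As $3\varepsilon<1$, it follows that $B_i\times B_{i+1}\subset\Delta_1(x,t_i)$. By \eqref{jensen} and Lemma \ref{majorant},
\[
|u_{B_i}-u_{B_{i+1}}|\lesssim t_i^{\delta-n/p}\min\{t_i^nh_1(x),1\}^{1/p}\,.
\]
The assumption on $q$ gives $t_i^{\delta-n/p}\le L^{\delta-n/p+n/q}\,t_i^{-n/q}$. Hence, by Lemma \ref{series},
\[
|u(x)-u_{B_0}|\le\sum_{i=0}^\infty|u_{B_i}-u_{B_{i+1}}|\lesssim h_1(x)^{1/q}\,.
\]
This holds for almost every $x\in G$, and therefore
\[
\int_G|u(x)-u_{B_0}|^q\,dx\lesssim\int_{\Rn}h_1(x)\,dx\lesssim1\,.\qedhere
\]
\end{proof}

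\begin{remark}
For $p<n/\delta$ and $q=np/(n-\delta p)$ the power of $L$ above is zero. The constant in \eqref{qp} then depends only on $n$, $p$, $\delta$, $\tau$, and $c$.
\end{remark}

\section{The inequality in $s$-John domains with $s>1$}\label{sec_s}

We denote the upper Minkowski dimension by $\dim_{\mathcal M}$. By its definition, if $\lambda'>\dim_{\mathcal M}(\partial G)$ and $L>0$, then
\begin{equation}\label{minkowski}
|\{x\in G: d(x)<t\}|\lesssim t^{n-\lambda'}\,,\qquad 0<t\le L\,.
\end{equation}
Throughout this section
\[
\beta=s(n-\delta p)+(s-1)(p-1)\,.
\]

\begin{theorem}\label{main_s}
Let $G$ be an $s$-John domain in $\Rn$ with $s>1$, let $\delta,\tau\in(0,1)$, and let $1\le p,q<\infty$. Then $G$ supports the fractional $(q,p)$-Poincar\'e inequality \eqref{qp} in each of the following cases.

(1) $q<p$, $\dim_{\mathcal M}(\partial G)\le\lambda$, and
\begin{equation}\label{condition}
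\frac{(p-q)(\lambda-n)}{pq}+\frac{(s-1)(n-1)}p<1-s(1-\delta)\,.
\end{equation}

(2) $0<\beta<n$ and $q\le np/\beta$.
\end{theorem}

At distance $t$ from $x$ along the curve, we now have room only for balls of radius about $t^s$. Passing from $t$ to $t/2$ therefore takes up to about $t^{1-s}$ balls. The next lemma accounts for this.

\begin{lemma}\label{chain_s}
Let $G$ be an $s$-John domain with $s>1$. There are $L>0$ and a ball $B_0\subset G$, depending only on $G$, $s$, and $\tau$, with the following property. Let $t_j=2^{-j}L$. For each Lebesgue point $x\in G$ of $u$ there are balls $B_1,B_2,\ldots\subset G$ such that $u_{B_j}\to u(x)$ and
\begin{align}
|u_{B_j}-u_{B_{j+1}}|^p&\lesssim t_j^{-\beta}\min\{t_j^nh_s(x),1\}&&\text{for all }j\ge0\,,\label{far}\\
|u_{B_j}-u_{B_{j+1}}|^p&\lesssim t_j^{s\delta p}h_1(x)&&\text{if }t_j\le d(x)\,.\label{near}
\end{align}
\end{lemma}

\begin{proof}
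Let $L=c+\diam(G)$, and let $\gamma:[0,l]\to G$ be the curve of $x$ from Definition \ref{john}. We let the curve wait at $x$ for the time $d(x)$. That is, for $0\le t\le L$ we define
\[
\sigma(t)=\gamma(r)\,,\qquad r=\min\{l,\max\{0,t-d(x)\}\}\,.
\]
Then $\sigma$ is $1$-Lipschitz, $\sigma(t)=x$ for $t\le d(x)$, and $\sigma(L)=x_0$. If $t<d(x)+l$, then
\[
t\le d(x)+r\le d(\sigma(t))+2r\lesssim d(\sigma(t))^{1/s}\,,
\]
because $r^s\le c\,d(\sigma(t))$ and $d$ is bounded. Otherwise $\sigma(t)=x_0$. Thus $d(\sigma(t))\ge at^s$ on $[0,L]$, where $a>0$ does not depend on $x$.

Choose $\varepsilon\in(0,1/4]$ such that $5\varepsilon\le2^{-s}\tau a$ and $\varepsilon L^{s-1}\le1$, and set
\[
B_j=B^n(\sigma(t_j),\varepsilon t_j^s)\,,\qquad j=0,1,\ldots\,.
\]
The ball $B_0$ does not depend on $x$. For large $j$ the ball $B_j$ is centered at $x$, so $u_{B_j}\to u(x)$.

Fix $j$, and write $t=t_j$ and $\rho=\varepsilon t^s\le t$. Among the sequences
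\[
w_0=\sigma(t),\ w_1,\ \ldots,\ w_N=\sigma(t/2)\,,\qquad N\ge1\,,
\]
of points of $\sigma([t/2,t])$ with $|w_k-w_{k+1}|\le2\rho$, choose one with the least $N$. Equally spaced parameters show that $N\lesssim t/\rho\lesssim t^{1-s}$. By minimality, $|w_k-w_m|>2\rho$ whenever $|k-m|\ge2$. Let $D_k=B^n(w_k,\rho)$ for $k<N$, and let $D_N=B_{j+1}\subset B^n(w_N,\rho)$. Then $D_0=B_j$, and no point lies in more than two of the balls $D_k$.

If $y\in D_k$ and $z\in D_{k+1}$, then $|x-y|<t+\rho\le2t$ and
\[
|y-z|<4\rho\le\tau\bigl(a(t/2)^s-\rho\bigr)\le\tau d(y)\,.
\]
As $4\rho\le t^s$, it follows that $D_k\times D_{k+1}\subset\Delta_s(x,t)$. By H\"older's inequality and \eqref{jensen},
\begin{align*}
|u_{B_j}-u_{B_{j+1}}|^p&\le N^{p-1}\sum_{k=0}^{N-1}|u_{D_k}-u_{D_{k+1}}|^p\\
&\lesssim t^{(1-s)(p-1)-2sn}\iint_{\Delta_s(x,t)}|u(y)-u(z)|^p\,dz\,dy\,.
\end{align*}
Lemma \ref{majorant} now gives \eqref{far}.

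If $t\le d(x)$, then $N=1$ and both $B_j$ and $B_{j+1}$ are centered at $x$. Hence $B_j\times B_{j+1}\subset\Delta_1(x,2\rho)$. By \eqref{jensen} and Lemma \ref{majorant} we obtain $|u_{B_j}-u_{B_{j+1}}|^p\lesssim\rho^{\delta p}h_1(x)$, which gives \eqref{near}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_s}]
(1) Let $G_j=\{x\in G: d(x)<t_j\}$. We use \eqref{far} when $x\in G_j$, and \eqref{near} otherwise. For almost every $x\in G$ this yields
\[
|u(x)-u_{B_0}|\lesssim h_1(x)^{1/p}+\sum_{j=0}^\infty t_j^{(n-\beta)/p}\,h_s(x)^{1/p}\chi_{G_j}(x)\,.
\]
Choose $\lambda'>\lambda$ such that \eqref{condition} still holds with $\lambda'$ in place of $\lambda$. The functions $h_1^{1/p}$ and $h_s^{1/p}$ have bounded $L^p$-norms, so H\"older's inequality and \eqref{minkowski} give
\[
\|u-u_{B_0}\|_{L^q(G)}\lesssim1+\sum_{j=0}^\infty t_j^{(n-\beta)/p+(n-\lambda')(1/q-1/p)}\,.
\]
Since
\[
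\frac{n-\beta}p=1-s(1-\delta)-\frac{(s-1)(n-1)}p\,,
\]
the exponent of $t_j$ is positive by the choice of $\lambda'$, and the series converges.

(2) We may assume that $q=np/\beta$. Then $q>p$ and $\beta/p=n/q$. By \eqref{far} and Lemma \ref{series}, we have $|u(x)-u_{B_0}|^q\lesssim h_s(x)$ for almost every $x\in G$. Integration over $G$ completes the proof.
\end{proof}

For $q=1$, condition \eqref{condition} reads
\[
p\bigl(n-s(1-\delta)-\lambda+1\bigr)>s(n-1)-\lambda+1\,.
\]
We thus obtain \cite[Theorem 5.1]{HV}, without the count of Whitney cubes on which its original proof relies.

\begin{corollary}\label{cor_1p}
Let $s>1$, $1<p<\infty$, $\lambda\in[n-1,n)$, and $\delta,\tau\in(0,1)$ satisfy
\[
s<\frac{n+1-\lambda}{1-\delta}\,,\qquad p>\frac{s(n-1)-\lambda+1}{n-s(1-\delta)-\lambda+1}\,.
\]
Then every $s$-John domain $G$ in $\Rn$ with $\dim_{\mathcal M}(\partial G)\le\lambda$ supports the fractional $(1,p)$-Poincar\'e inequality \eqref{qp}.
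\end{corollary}

\section{Sharpness of Theorem \ref{main_s}}\label{sec_sharp}

Known examples show that the exponents in Theorem \ref{main_s} cannot be improved. Let $\lambda\in[n-1,n)$ and $1\le q<p$, and suppose that \eqref{condition} fails. Then there is an $s$-John domain with $\dim_{\mathcal M}(\partial G)=\lambda$ which does not support \eqref{qp}; see \cite[Proposition 6.7 and the proof of Theorem 6.9]{HV}.

For $p<n/\delta$ and $s<n/(n-\delta p)$, Guo proved \eqref{qp} in $s$-John domains when $p\le q<np/\beta$, \cite[Theorem 1.2]{G}, and constructed an $s$-John domain in which it fails for all $q>np/\beta$. He obtained the critical exponent $q=np/\beta$ when $s=1$ or $p=1$, and conjectured it in general; the question is also left open in \cite{DD} and \cite{X}. His range of $q$ is non-empty only if $0<\beta<n$, and in that case Theorem \ref{main_s}(2) gives the conjectured endpoint.

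\begin{thebibliography}{HLLW}

\bibitem[CDM]{CDM}
M. E. Cejas, I. Drelichman, and J. C. Mart\'inez-Perales, \emph{Improved fractional Poincar\'e type inequalities on John domains}, Ark. Mat. \textbf{57} (2019); arXiv:1902.10578.

\bibitem[DD]{DD}
I. Drelichman and R. G. Dur\'an, \emph{Improved Poincar\'e inequalities in fractional Sobolev spaces}, Ann. Acad. Sci. Fenn. Math. \textbf{43} (2018); arXiv:1705.04227.

\bibitem[DIV]{DIV}
B. Dyda, L. Ihnatsyeva, and A. V. V\"ah\"akangas, \emph{On improved fractional Sobolev--Poincar\'e inequalities}, Ark. Mat. \textbf{54} (2016); arXiv:1312.5118.

\bibitem[GRR]{GRR}
A. M. Garsia, E. Rodemich, and H. Rumsey, Jr., \emph{A real variable lemma and the continuity of paths of some Gaussian processes}, Indiana Univ. Math. J. \textbf{20} (1970/71), 565--578.

\bibitem[G]{G}
C.-Y. Guo, \emph{Fractional Sobolev--Poincar\'e inequalities in irregular domains}, Chin. Ann. Math. Ser. B \textbf{38} (2017); arXiv:1402.4344.

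\bibitem[HK]{HK}
P. Haj{\l}asz and P. Koskela, \emph{Sobolev met Poincar\'e}, Mem. Amer. Math. Soc. \textbf{145} (2000), no. 688.

\bibitem[He]{He}
L. I. Hedberg, \emph{On certain convolution inequalities}, Proc. Amer. Math. Soc. \textbf{36} (1972), 505--510.

\bibitem[HLLW]{HLLW}
M. Huang, P. Lahti, J. Li, and Z. Wang, \emph{Boxing inequalities for relative fractional perimeter and fractional Poincar\'e-type inequalities on John domains with the BBM factor}, arXiv:2604.21506.

\bibitem[HV]{HV}
R. Hurri-Syrj\"anen and A. V. V\"ah\"akangas, \emph{On fractional Poincar\'e inequalities}, J. Anal. Math. \textbf{120} (2013), 85--104; arXiv:1111.3604.

\bibitem[LW]{LW}
E. Lorist and C. Wagenaar, \emph{The two-weight fractional Poincar\'e--Sobolev sandwich}, arXiv:2604.08416.

\bibitem[P]{P}
A. C. Ponce, \emph{Elliptic PDEs, measures and capacities}, EMS Tracts in Mathematics, vol. 23, European Mathematical Society, Z\"urich, 2016.

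\bibitem[X]{X}
Y. Xuan, \emph{Weighted fractional Sobolev--Poincar\'e inequalities in irregular domains}, arXiv:2304.10099.

\end{thebibliography}

\end{document}
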